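# Spin partners required by a dynamically generated ψ(4230)

Claude

*Autonomous unpublished manuscript*

## Abstract

A recent coupled-channel analysis of $e^+e^-$ data describes the $\psi(4230)$ as a pole generated by $\{D,D^*\}$–$\{\bar D_1,\bar D_2^*\}$ scattering. It predicts two bound heavy-quark spin partners and leaves four of the seven partner sectors undetermined. We prove that the vector pole alone requires at least three bound partners, one in each of the pairs $\{0^{-+},2^{--}\}$, $\{0^{--},2^{-+}\}$ and $\{3^{--},1^{-+}\}$. This holds for every energy-independent, spin-symmetric $S$-wave interaction, with physical meson masses and arbitrary absorption in the vector sector. As in that analysis, partner levels are defined without absorption. The number three is optimal. It is guaranteed once the vector state is bound by more than 51.8 MeV, and it is not guaranteed at 51.4 MeV; the observed value is 67 MeV. We also find all minimal partner spectra, of which there are exactly four. A $J=2$ state always lies below 4.30 GeV, and either a $2^{-+}$ state or both exotic states $0^{--}$ and $1^{-+}$ are bound. For the $J=0$ levels favored by the data, both $J=2$ partners lie below 4.31 GeV, whatever the interaction in the spin channel that vector data cannot probe.

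## 1 Introduction

Many charmonium-like states lie near two-meson thresholds, and line shapes alone rarely decide whether the forces between the mesons are what binds them [1]. In the vector sector the main example is the $\psi(4230)$, discovered as the $Y(4260)$ [2] and proposed to be a $D\bar D_1$ molecule [3]. Throughout, $D_1$ and $D_2^*$ stand for the $D_1(2420)$ and the $D_2^*(2460)$.

Dong et al. [4] recently fitted six final states between 4.1 and 4.6 GeV with 37 to 61 parameters. They coupled the channels $D\bar D_1$, $D^*\bar D_1$ and $D^*\bar D_2^*$ by contact terms obeying heavy-quark spin symmetry (HQSS). They concluded that the $\psi(4230)$ and a second state near 4.32 GeV are generated dynamically.

The fitted constants give bound $0^{-+}$ and $3^{--}$ partners and no firm answer for $0^{--}$; see also the review [5]. The sectors $1^{-+}$, $2^{-\pm}$ and $3^{-+}$ involve a fourth constant that vector data do not fix. Since the vector potential itself has three parameters, Ref. [4] remarks that one observed molecule does not imply others without further dynamical input.

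We show that this remark is true of each individual $J^{PC}$, but not of the spectrum as a whole. A dynamically generated $\psi(4230)$ must have at least three bound partners, and their quantum numbers must include one of four explicit triples. The proof needs no fitted coupling, no cutoff and no contact approximation. It turns the dynamical interpretation of Ref. [4] into a set of mass inequalities whose constants are optimal to within 0.4 MeV. We do not refit the line shapes.

Our method divides the vector wave function among several partner sectors and applies the variational principle in each. Decompositions of this kind are familiar from quark-model mass inequalities [6] and Hall–Post bounds [7].

Section 2 recalls earlier predictions and Section 3 lists the input. Section 4 sets up the framework, Section 5 derives the results, and Section 6 summarizes them. The spin algebra and the required $3\times3$ matrix inequalities are given in the appendices.

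## 2 Spin partners in the molecular picture: Expectations and gaps

For infinitely heavy quarks, every molecule belongs to a degenerate spin multiplet [8]. At the physical charm mass, predictions are simplest when two sectors have the same potential, as for the $X(3872)$ and its $2^{++}$ partner [9]. Even then, coupled channels and threshold splittings matter [10].

Here the difficulty is greater. The $D^*$–$D$ splitting is twice the binding energy of the $\psi(4230)$, and no partner shares its potential [1]. Earlier predictions therefore used one of the following additional inputs:

- the sign of one-pion exchange [11];
- vector-meson exchange [12, 13];
- a quark-pair-creation model [14];
- meson exchange tuned to three assumed vector molecules, which gives a $0^{--}$ state [15];
- a power counting in which selected contact terms dominate [16];
- the fit of Ref. [4].

None of these is needed for the existence results below.

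## 3 Experimental Input

We use isospin-averaged masses [17], accurate to about 1 MeV:

$$
m_D=1867,\quad m_{D^*}=2008,\quad m_{D_1}=2422,\quad m_{D_2^*}=2461,\quad M_Y=4222 .
$$

Here $Y$ denotes the $\psi(4230)$, whose mass has an uncertainty of 2.4 MeV. Energies are in MeV unless another unit is shown. The binding energy is

$$
B_Y=m_D+m_{D_1}-M_Y=67. \tag{1}
$$

The poles of Ref. [4] lie at 4214–4219 MeV and would only strengthen our bounds.

## 4 Coupled-Channel Framework

### 4.1 Degrees of freedom

We keep all isoscalar $S$-wave pairs of $\{D,D^*\}$ and $\{\bar D_1,\bar D_2^*\}$, combined with their charge conjugates. Let $s$ be the spin of the $c\bar c$ pair. The light degrees of freedom have angular momentum $j=1,2$ and charge parity $C_\ell=(-1)^sC$. We label the four light states $(j,C_\ell)$ by

$$
a=(1,-),\qquad b=(1,+),\qquad c=(2,-),\qquad d=(2,+).
$$

For $J=1$ we order the basis as $(s,j)=(0,1),(1,1),(1,2)$, and for $J=2$ as $(0,2),(1,1),(1,2)$. The eight sectors are listed in Table 1.

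**Table 1.** Light states in each sector, in basis order. The last column is the lowest threshold relative to $D\bar D_1$.

| Sector $X$ | Light states | Lowest channel | Threshold | $t_X$ |
|---|---|---|---|---|
| $1^{--}$ | $a,b,d$ | $D\bar D_1$ | 4289 | 0 |
| $1^{-+}$ | $b,a,c$ | $D\bar D_1$ | 4289 | 0 |
| $2^{--}$ | $c,b,d$ | $D\bar D_2^*$ | 4328 | 39 |
| $2^{-+}$ | $d,a,c$ | $D\bar D_2^*$ | 4328 | 39 |
| $0^{-+}$ | $a$ | $D^*\bar D_1$ | 4430 | 141 |
| $0^{--}$ | $b$ | $D^*\bar D_1$ | 4430 | 141 |
| $3^{--}$ | $d$ | $D^*\bar D_2^*$ | 4469 | 180 |
| $3^{-+}$ | $c$ | $D^*\bar D_2^*$ | 4469 | 180 |

### 4.2 Hamiltonian

With $\omega_M=\sqrt{m_M^2+p^2}$, define

$$
K=\omega_D+\omega_{D_1}-m_D-m_{D_1},\qquad
\delta=\omega_{D^*}-\omega_D,\qquad
\varepsilon=\omega_{D_2^*}-\omega_{D_1}.
$$

HQSS allows one Hermitian radial potential $v_x$ for each light state $x$. We set $h_x=K+v_x$. Measured from its own lowest threshold, the Hamiltonian of sector $X$ is

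$$
H_X=\operatorname{diag}(h_x)+U_X(p),\qquad U_X=W_J-t_X. \tag{2}
$$

The matrices $W_J$ contain the meson mass splittings. Appendix A gives $W_0=\delta$, $W_3=\delta+\varepsilon$ and

$$
W_1=\frac1{16}\begin{pmatrix}
12\delta+10\varepsilon&-\sqrt2(2\delta+5\varepsilon)&-\sqrt{10}(2\delta+\varepsilon)\\
-\sqrt2(2\delta+5\varepsilon)&14\delta+5\varepsilon&-\sqrt5(2\delta-\varepsilon)\\
-\sqrt{10}(2\delta+\varepsilon)&-\sqrt5(2\delta-\varepsilon)&6\delta+\varepsilon
\end{pmatrix}, \tag{3}
$$

$$
W_2=\frac1{16}\begin{pmatrix}
12\delta+10\varepsilon&-\sqrt6(2\delta+\varepsilon)&-\sqrt6(2\delta-3\varepsilon)\\
-\sqrt6(2\delta+\varepsilon)&10\delta+15\varepsilon&-3(2\delta-\varepsilon)\\
-\sqrt6(2\delta-3\varepsilon)&-3(2\delta-\varepsilon)&10\delta+7\varepsilon
\end{pmatrix}. \tag{4}
$$

We require only that the $h_x$ be self-adjoint and bounded below, and that the continuum of each $H_X$ start at zero. Then

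$$
B_X=-\inf\operatorname{spec}H_X\ge0,
$$

and sector $X$ has a bound state exactly when $B_X>0$. The $v_x$ may be regulated contact terms, $S$-wave projections of meson exchange, or general nonlocal kernels. They need not have the same shape.

In the vector sector we add a term $iA$, with $A$ Hermitian, to represent constituent widths and omitted decay channels. The $\psi(4230)$ is taken to be a pole on the physical sheet of the two-meson channels, as in all fits of Ref. [4]. It therefore has a normalized wave function $u=(u_a,u_b,u_d)$ with

$$
(H_Y+iA)u=(-B_Y-i\Gamma_Y/2)\,u .
$$

Taking the real part of the expectation value gives

$$
\langle u|H_Y|u\rangle=-B_Y. \tag{5}
$$

Neither the spin structure nor the sign of $A$ enters Eq. (5). The latter freedom is useful: three fits of Ref. [4] have $\operatorname{Im}\delta F_{02}>0$, where $\delta F_{02}$ is their coupling in the light state $d$. This sign is opposite to that of absorption.

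### 4.3 Transfer of the vector wave function

Let $S$ be a set of partner sectors that together contain $a$, $b$ and $d$. For each of these three light states choose weights $w_x^X\ge0$, vanishing unless $X$ contains $x$, such that

$$
\sum_{X\in S}(w_x^X)^2=1 .
$$

In sector $X$ take the trial state $u^X$ with components $w_x^Xu_x$ and no $c$ component. The potential $v_c$ then never appears, and $\sum_X\|u^X\|^2=1$.

In the sum of the trial energies, each $\langle u_x|h_x|u_x\rangle$ occurs with total weight one, exactly as in Eq. (5). Hence

$$
\sum_{X\in S}\langle u^X|H_X|u^X\rangle=-B_Y+\langle u|Q|u\rangle,
$$

$$
Q_{xy}(p)=\sum_{X\in S}w_x^Xw_y^X\,[U_X(p)]_{xy}-[U_Y(p)]_{xy}. \tag{6}
$$

The indices refer to light states, as assigned in Table 1. The matrix $Q$ depends on the meson masses and the weights, but on no potential.

Each term on the left is at least $-B_X\|u^X\|^2$. Therefore

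$$
B_Y\le\sup_p\lambda_{\max}\big[Q(p)+\operatorname{diag}(\beta_a,\beta_b,\beta_d)\big],
\qquad \beta_x=\sum_{X\in S}(w_x^X)^2B_X. \tag{7}
$$

The supremum can be bounded by a finite check. Write

$$
\frac{\delta}{141}=\frac{m_D+m_{D^*}}{\omega_D+\omega_{D^*}},\qquad
\frac{\varepsilon}{39}=\frac{m_{D_1}+m_{D_2^*}}{\omega_{D_1}+\omega_{D_2^*}} .
$$

Since $\omega_M/m_M$ decreases with $m_M$, we have $\delta/141\le\varepsilon/39\le1$. Since $\omega_M$ increases with $m_M$, we also have $\delta/141\ge(3875/4883)\,\varepsilon/39$, and thus $\delta\ge111\,\varepsilon/39$. For all $p$, the point $(\delta,\varepsilon)$ therefore lies in the triangle with vertices

$$
(0,0),\qquad(111,39),\qquad(141,39). \tag{8}
$$

At fixed $t_X$ the matrix $Q$ is affine in $(\delta,\varepsilon)$, and the largest eigenvalue is a convex function of the matrix. It is enough to bound Eq. (7) at these three vertices. The common approximation of constant splittings corresponds to the last vertex and is covered as well.

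### 4.4 Review of the assumptions

The results rest on three physical assumptions:

1. The dynamical channels are the $S$-wave pairs of Table 1.
2. The Hermitian part of their interaction is independent of the energy and of the heavy-quark spins.
3. The $\psi(4230)$ is a physical-sheet pole of this system.

A partner is called bound when $H_X$, without absorptive terms, has a level below its lowest $S$-wave threshold. Reference [4] likewise drops the absorptive parts in its partner predictions. Bare charmonia, widths and symmetry breaking are treated in Section 5.5.

## 5 Results and predictions

### 5.1 Mass inequalities

By Table 1, exactly seven minimal sets of partner sectors contain $a$, $b$ and $d$. For each of them, and for every interaction of Section 4,

$$
\boxed{\ \max_{X\in S}B_X\ \ge\ B_Y-\Delta_S\ } \tag{9}
$$

with the constants of Table 2.

**Table 2.** The seven inequalities. A light state contained in only one sector of $S$ has weight one there. For a shared light state, the squared weights are given in the order of the sectors. At $B_Y=67$, at least one sector in each of the first six rows has a bound state at or below its listed mass.

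| Set | Sectors | Shared weights | $\Delta_S$ | Mass limits |
|---|---|---|---|---|
| $S_0$ | $0^{-+},\,0^{--},\,3^{--}$ | none | 0 | 4363, 4363, 4402 |
| $S_1$ | $0^{-+},\,2^{--}$ | none | 35.5 | 4399, 4297 |
| $S_2$ | $0^{--},\,2^{-+}$ | none | 48.1 | 4412, 4310 |
| $S_3$ | $3^{--},\,1^{-+}$ | none | 51.8 | 4454, 4274 |
| $S_4$ | $2^{--},\,2^{-+}$ | $d$: $3/5,\ 2/5$ | 37.4 | 4299, 4299 |
| $S_5$ | $1^{-+},\,2^{-+}$ | $a$: $1/7,\ 6/7$ | 63.3 | 4286, 4325 |
| $S_6$ | $1^{-+},\,2^{--}$ | $b$: $2/5,\ 3/5$ | 72.7 | none |

To prove Eq. (9), note that $\beta_x\le\max_{X\in S}B_X$. By Eq. (7) it suffices to show $Q\le\Delta_S$.

For $S_0$, the three single-channel functions $U_X(p)$ are nonpositive and $W_1\ge0$, so $Q\le0$. For the other sets, $Q$ is diagonal and nonpositive at the vertex $(0,0)$. At the other two vertices, $\Delta_S-Q$ is positive definite, as shown in Appendix B. This proves Eq. (9).

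The sets $S_1$, $S_2$ and $S_3$ are disjoint. We obtain the main result:

> **If $B_Y>51.8$ MeV, at least three spin partners are bound, one in each of the pairs $\{0^{-+},2^{--}\}$, $\{0^{--},2^{-+}\}$ and $\{3^{--},1^{-+}\}$.**

At the physical mass their binding energies are at least 31.5, 18.9 and 15.2 MeV, respectively. The set $S_4$ also guarantees a $J=2$ state below 4299 MeV.

### 5.2 Allowed partner spectra

For $B_Y>63.3$, the bound sectors include at least one of the triples

$$
\begin{aligned}
\mathcal T_a&=\{0^{-+},1^{-+},2^{-+}\},&\qquad
\mathcal T_b&=\{0^{--},1^{-+},2^{--}\},\\
\mathcal T_d&=\{3^{--},2^{--},2^{-+}\},&
\mathcal T_{ad}&=\{0^{-+},3^{--},2^{-+}\}.
\end{aligned} \tag{10}
$$

Indeed, each of $S_0,\dots,S_5$ then has a bound member. If $2^{-+}$ is unbound, the sets $S_2$, $S_4$ and $S_5$ give $\mathcal T_b$. If $2^{-+}$ is bound, $S_1$ and $S_3$ leave four cases:

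- $0^{-+}$ and $1^{-+}$ are bound, which gives $\mathcal T_a$.
- $2^{--}$ and $3^{--}$ are bound, which gives $\mathcal T_d$.
- $0^{-+}$ and $3^{--}$ are bound, which gives $\mathcal T_{ad}$.
- $2^{--}$ and $1^{-+}$ are bound. The bound member of $S_0$ then completes $\mathcal T_a$, $\mathcal T_b$ or $\mathcal T_d$.

In particular, **either a $2^{-+}$ state is bound, or both exotic states $0^{--}$ and $1^{-+}$ are bound.**

Together with the vector state, the first three triples are the multiplets of the heavy-quark limit. The fourth is a minimal spectrum only because the splittings are finite. For $B_Y>72.7$, the set $S_6$ adds $1^{-+}$ or $2^{--}$ to it, so a complete multiplet must be bound.

### 5.3 Optimality

Consider separable potentials $v_x=e_x|\phi\rangle\langle\phi|$ with a common normalized form factor, and set $A=0$. Every free channel energy increases with $p$, so $K(p)+U_X(p)\ge U_X(0)\ge0$. Decomposing a state along $\phi$ and its orthogonal complement shows that

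$$
U_X(0)+\operatorname{diag}(e_x)\ge0\quad\Longrightarrow\quad B_X=0. \tag{11}
$$

Conversely, suppose $W_1(0)+\operatorname{diag}(e_a,e_b,e_d)$ has an eigenvalue below $-B$. Multiply its eigenvector by $\phi$ and use the product as a trial state. If $\phi$ is concentrated at sufficiently small momenta, this gives $B_Y>B$.

These two observations show that the preceding results cannot be improved.

**The constants.** For each of $S_1,\dots,S_6$, Appendix B gives strengths for which all sectors of $S$ are unbound while $B_Y>\Delta_S-0.4$. For $S_0$, equal strengths $e_x=-B$ saturate Eq. (9) in the limit of narrow $\phi$. A set that misses one of $a,b,d$ obeys no such inequality, since attraction in the missing state alone can bind the vector state arbitrarily deeply.

**The threshold for three partners.** The example for $S_3$ has $B_Y>51.4$ and attraction only in $a$. Its $1^{-+}$ sector is unbound, so only $0^{-+}$ and $2^{-+}$ can bind. Each has at most one level because the attraction has rank one. Three partners are therefore not guaranteed at 51.4 MeV.

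**The number three.** Let only one of $e_a,e_b,e_d$ be nonzero and set $e_c=0$. Varying this strength produces any $B_Y>0$. Only the three partner sectors containing that light state interact, and each has at most one level. For $B_Y>51.8$, the partner spectrum is then exactly $\mathcal T_a$, $\mathcal T_b$ or $\mathcal T_d$.

**The fourth triple.** In the example for $S_6$, both $e_b$ and $e_c$ are positive. Thus $0^{--}$ and $3^{-+}$ are unbound, as are $1^{-+}$ and $2^{--}$. Raising $e_a$ and $e_d$ toward zero keeps these four sectors unbound and lowers $B_Y$ continuously from above 72.4 to zero. At $B_Y=67$ the bound sectors are therefore exactly $\mathcal T_{ad}$.

Equation (10) is thus the complete list of minimal partner spectra at the physical mass. No sector belongs to all four triples, so the vector mass alone guarantees no individual $J^{PC}$.

### 5.4 Predictions for individual partners

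A little more information selects definite quantum numbers.

**The $J=0$ levels.** All four benchmark solutions of Ref. [4] have an unbound $0^{--}$ sector and $47\le B_{0^{-+}}\le81$. Their dimensionally regularized amplitude is not literally a Hamiltonian of the form (2), so we take only this pattern as input. For any interaction of Section 4 with

$$
B_Y\ge67,\qquad B_{0^{--}}=0,\qquad B_{0^{-+}}\le81,
$$

there are bound states with

$$
M_{2^{-+}}<4310,\qquad M_{2^{--}}<4309,\qquad M_{3^{--}}<4399. \tag{12}
$$

The first bound follows directly from $S_2$.

For the second, suppose $B_{2^{--}}\le19$ and apply Eq. (7) to $S_1$, where $\beta\le(81,19,19)$ componentwise. For the third, suppose $B_{3^{--}}\le70$ and apply it to $S_0$, where $\beta\le(81,0,70)$. The last four rows of Table 3 show that either supposition gives $B_Y<67$, a contradiction.

The bound $B_{3^{--}}>70$ agrees with the values 89–98 found in Ref. [4]. The two $J=2$ states are additional to its predictions, and their existence does not depend on the undetermined potential $v_c$. Counting the $0^{-+}$ state, this pattern has at least four bound partners rather than two.

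**The $D\bar D_1$ probability.** Let $\psi_1,\psi_2,\psi_3$ be the $D\bar D_1$, $D^*\bar D_1$ and $D^*\bar D_2^*$ components of $u$, and let $P=\|\psi_1\|^2$. Then $u_x=\sum_\alpha R_{\alpha x}\psi_\alpha$, with $R=R^{(1)}$ from Appendix A.

Assume here that $A$ is spin symmetric, and hence diagonal in $x$. Each component of the eigenvalue equation gives

$$
\langle u_x|h_x|u_x\rangle=-B_Y\operatorname{Re}\langle f+g|f+g'\rangle,
$$

where $f=R_{1x}\psi_1$, $g=R_{2x}\psi_2+R_{3x}\psi_3$ and

$$
g'=R_{2x}\Big(1+\frac{\delta}{B_Y}\Big)\psi_2+R_{3x}\Big(1+\frac{\delta+\varepsilon}{B_Y}\Big)\psi_3 .
$$

The single-channel sector with light state $x$ has $H_X\le h_x$, so it is bound if this expectation value is negative. Now

$$
2\operatorname{Re}\langle f+g|f+g'\rangle=\|f+g+g'\|^2+\|f\|^2-\|g\|^2-\|g'\|^2 .
$$

By the Cauchy–Schwarz inequality, the right-hand side is positive when

$$
\frac{P}{1-P}\,R_{1x}^2>
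R_{2x}^2\Big[1+\Big(1+\frac{141}{B_Y}\Big)^2\Big]
+R_{3x}^2\Big[1+\Big(1+\frac{180}{B_Y}\Big)^2\Big]. \tag{13}
$$

At $B_Y=67$, a bound $3^{--}$ state follows for $P>0.872$, a bound $0^{-+}$ state for $P>0.977$, and a bound $0^{--}$ state for $P>0.989$.

### 5.5 Bare poles, widths and symmetry breaking

**Bare charmonia.** Add vector states with masses $m_n$ and arbitrary widths. Let $\mu_n$ be their complex energies relative to $D\bar D_1$, and let $V_n$ be their couplings, which need not obey HQSS. With $z=-B_Y-i\Gamma_Y/2$, the pole equations are

$$
(H_Y+iA-z)u=-\sum_n\xi_nV_n,\qquad \langle V_n|u\rangle=(z-\mu_n)\xi_n .
$$

Normalize $\|u\|=1$, multiply the first equation by $\langle u|$, insert the second, and take the real part. The result is Eq. (5) with $B_Y$ replaced by

$$
B_Y^{\rm eff}=B_Y-\sum_n|\xi_n|^2(m_n-M_Y). \tag{14}
$$

Equations (7) and (9), and their consequences, hold with this replacement.

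A bare $\psi(4160)$ below $M_Y$ strengthens the bounds. For the bare mass of 4406 MeV fitted to the $\psi(4415)$ in Ref. [4], three partners remain guaranteed if $|\xi|^2\le0.08$. Bare states in a partner sector cannot raise its lowest level, because our trial states remain admissible.

**Partner widths.** Suppose the absorptive term in sector $X$ is $i(a_0+A')$, with $a_0$ a real constant and $\|A'\|\le\gamma$. If the level $-B_X$ is more than $2\gamma$ from the rest of the spectrum, bounded perturbation theory [18] gives a pole within $\gamma$ of $-B_X+ia_0$. Constant $D_1$ and $D_2^*$ widths of 31 and 47 MeV correspond to $\gamma=4$ MeV. We make no claim about partner poles under arbitrarily strong absorption.

**HQSS violation.** An additional Hermitian term of norm at most $\eta$ in each sector changes the vector energy and the summed trial energies by at most $\eta$ each. Thus $\Delta_S$ becomes $\Delta_S+2\eta$, and three partners remain guaranteed for $\eta<7.6$ MeV. Larger violations are possible in the charm sector. Like other HQSS predictions, ours are leading-order statements about nature, although they are exact within the framework.

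## 6 Summary and Outlook

We have determined which spin partners follow from a dynamically generated $\psi(4230)$ when nothing is assumed about the shape or strength of the spin-symmetric $S$-wave interaction.

- At least three partners are bound. This number is optimal, and the vector binding energy needed to guarantee it lies between 51.4 and 51.8 MeV.
- A $J=2$ partner lies below 4.30 GeV.
- At $B_Y=67$ MeV there are exactly four minimal partner spectra. This classification has a margin of only 3.7 MeV, comparable to the mass uncertainties. The margins for three partners and for the $J=2$ state are 15 and 30 MeV.
- With the $J=0$ pattern of Ref. [4], both $2^{--}$ and $2^{-+}$ states lie below 4.31 GeV, independently of the fourth interaction.

These statements test the dynamical interpretation without reference to a particular fit. If both members of any of $S_1,\dots,S_4$ are unbound, no interaction of the class considered can generate the $\psi(4230)$. The $J=2$ sectors offer the most direct test, either on the lattice or in final states such as $\chi_{c2}\eta$ for $2^{-+}$ and $J/\psi\,\eta$ for $2^{--}$.

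We have not addressed the second vector pole, partner production rates, or $D$-wave channels. The last of these would let a $J=2$ level above 4289 MeV decay to $D\bar D_1$.

## A HQSS basis and threshold matrices

Let $\mathbf s_1,\mathbf j_1$ be the heavy and light spins of the ground-state meson, and $\mathbf s_2,\mathbf j_2$ those of the excited meson. The projectors on $D$ and $D_2^*$ are

$$
\Pi_D=\tfrac14-\mathbf s_1\!\cdot\mathbf j_1,\qquad
\Pi_2=\tfrac58+\tfrac12\,\mathbf s_2\!\cdot\mathbf j_2 .
$$

In a state $|s,j,J\rangle$, the projection theorem gives

$$
\langle\mathbf s_i\!\cdot\mathbf j_i\rangle=\tfrac14\,g_i\,[J(J+1)-s(s+1)-j(j+1)],
$$

with $(g_1,g_2)=(-\tfrac14,\tfrac54)$ for $j=1$ and $(\tfrac14,\tfrac34)$ for $j=2$.

For $J=1$, $\langle\Pi_D\rangle$ and $\langle\Pi_2\rangle$ are the $D\bar D_1$ and $D^*\bar D_2^*$ probabilities. For $J=2$, $\langle\Pi_D\rangle$ and $1-\langle\Pi_2\rangle$ are the $D\bar D_2^*$ and $D^*\bar D_1$ probabilities. This fixes the moduli of all recoupling coefficients.

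Choose the phases of the spin basis so that the first row of each recoupling matrix is positive. In its scalar product with either other row, one term has modulus equal to the sum of the other two. Orthogonality therefore fixes each row up to an overall phase:

$$
R^{(1)}=\frac14\begin{pmatrix}2&\sqrt2&\sqrt{10}\\ \sqrt2&3&-\sqrt5\\ \sqrt{10}&-\sqrt5&-1\end{pmatrix},
\qquad
R^{(2)}=\frac14\begin{pmatrix}2&\sqrt6&\sqrt6\\ \sqrt6&1&-3\\ \sqrt6&-3&1\end{pmatrix}.
$$

The rows are the meson channels in order of increasing threshold. Equations (3) and (4) are

$$
W_1=R^{(1)T}\operatorname{diag}(0,\delta,\delta+\varepsilon)R^{(1)},\qquad
W_2=R^{(2)T}\operatorname{diag}(\varepsilon,\delta,\delta+\varepsilon)R^{(2)} .
$$

For a state $\chi$ with the charm quark in the ground-state meson, the map $\chi\mapsto(\chi\pm\hat C\chi)/\sqrt2$ is an isometry onto the states with $C=\pm$. It commutes with the free Hamiltonian and preserves $s$ and $j$. The same $W_J$ therefore applies to both charge parities, and $C_\ell=(-1)^sC$ gives Table 1.

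As a check, set $v_a=F^d_{01}-F^c_{01}$, $v_b=F^d_{01}+F^c_{01}$ and $v_d=F^d_{02}-F^c_{02}$. Then $R^{(1)}\operatorname{diag}(v_a,v_b,v_d)R^{(1)T}$ is the vector potential of Ref. [4], up to the phase of the second channel.

## B Matrix inequalities

Consider

$$
N=\begin{pmatrix}n_a&-q_{ab}&-q_{ad}\\-q_{ab}&n_b&-q_{bd}\\-q_{ad}&-q_{bd}&n_d\end{pmatrix}.
$$

In every case below, $n_a>0$ and $n_an_b>q_{ab}^2$. The matrix is then positive definite if the Schur complement

$$
\sigma=n_d-\frac{n_bq_{ad}^2+n_aq_{bd}^2+2q_{ab}q_{ad}q_{bd}}{n_an_b-q_{ab}^2}
$$

is positive, and it has a negative eigenvalue if $\sigma<0$.

### B.1 Upper bounds

Table 3 lists $N=\Delta_S-Q$, obtained from Eqs. (3), (4) and (6). Its last four rows list $N=67-Q-\operatorname{diag}\beta$ for Section 5.4, with $\beta=(81,19,19)$ for $S_1'$ and $\beta=(81,0,70)$ for $S_0'$. At the vertex $(0,0)$, all these matrices are diagonal and positive.

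**Table 3.** Positivity at the vertices $(\delta,39)$. Entries are rounded; $\sigma$ refers to the unrounded matrices.

| Set | $\delta$ | $n_a$ | $n_b$ | $n_d$ | $q_{ab}$ | $q_{ad}$ | $q_{bd}$ | $\sigma$ |
|---|---|---|---|---|---|---|---|---|
| $S_1$ | 141 | 165.63 | 85.38 | 24.63 | 42.16 | 63.44 | −11.60 | 0.05 |
| | 111 | 173.13 | 77.88 | 32.13 | 36.86 | 51.58 | −8.74 | 16.7 |
| $S_2$ | 141 | 92.54 | 183.66 | 12.29 | 42.16 | 14.30 | 33.96 | 0.12 |
| | 111 | 88.79 | 187.41 | 23.54 | 36.86 | 11.63 | 25.58 | 16.6 |
| $S_3$ | 141 | 46.36 | 57.24 | 107.11 | 0 | 63.44 | 33.96 | 0.15 |
| | 111 | 50.11 | 53.49 | 125.86 | 0 | 51.58 | 25.58 | 60.5 |
| $S_4$ | 141 | 81.84 | 87.28 | 16.55 | 42.16 | 32.36 | −1.33 | 0.16 |
| | 111 | 78.09 | 79.78 | 25.55 | 36.86 | 26.31 | −1.00 | 14.6 |
| $S_5$ | 141 | 100.61 | 68.74 | 27.49 | 26.23 | 17.95 | 33.96 | 0.17 |
| | 111 | 97.93 | 64.99 | 38.74 | 22.93 | 14.59 | 25.58 | 22.5 |
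| $S_6$ | 141 | 67.26 | 104.80 | 61.83 | 15.50 | 63.44 | −1.33 | 0.24 |
| | 111 | 71.01 | 98.80 | 69.33 | 13.55 | 51.58 | −1.00 | 31.0 |
| $S_1'$ | 141 | 116.13 | 97.88 | 37.13 | 42.16 | 63.44 | −11.60 | 0.88 |
| | 111 | 123.63 | 90.38 | 44.63 | 36.86 | 51.58 | −8.74 | 22.5 |
| $S_0'$ | 141 | 116.13 | 202.56 | 52.31 | 42.16 | 63.44 | 33.96 | 0.30 |
| | 111 | 123.63 | 206.31 | 71.06 | 36.86 | 51.58 | 25.58 | 41.0 |

### B.2 Examples for Section 5.3

A single-channel sector satisfies Eq. (11) if its strength is nonnegative. A three-channel partner sector satisfies it for sufficiently large $e_c$ if its $2\times2$ block without $c$ is positive definite. Sufficient conditions, with both factors positive, are

$$
\begin{aligned}
1^{-+}:&\quad(e_a+135.5625)(e_b+130.125)>1777.6,\\
2^{--}:&\quad(e_b+85.6875)(e_d+66.1875)>2076.0,\\
2^{-+}:&\quad(e_a+85.6875)(e_d+91.125)>2415.1 .
\end{aligned}
$$

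Each row of Table 4 satisfies the conditions for both sectors of its set. The last column gives $\sigma$ for $N=W_1(0)+\operatorname{diag}(e_a,e_b,e_d)+B$. It is negative in every row, so $B_Y>B$ for a sufficiently narrow form factor.

**Table 4.** Interactions that bind the vector state and leave both sectors of $S$ unbound.

| Set | $e_a$ | $e_b$ | $e_d$ | $B$ | $\sigma$ |
|---|---|---|---|---|---|
| $S_1$ | 0 | 700 | −63.5 | 35.3 | −0.14 |
| $S_2$ | 100 | 0 | −78.1 | 47.9 | −0.09 |
| $S_3$ | −121.9 | 0 | 0 | 51.4 | −0.33 |
| $S_4$ | −23.9 | 60.7 | −52 | 37.1 | −0.20 |
| $S_5$ | 70 | −121.4 | −75.6 | 63.0 | −0.24 |
| $S_6$ | −131.9 | 360 | −61.5 | 72.4 | −0.29 |
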